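\documentclass{amsart}
\usepackage{amssymb,mathtools}
\usepackage[paper=a4paper, margin=3.2cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{question}[thm]{Question}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{ex}[thm]{Example}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}

\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\CH}{CH}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\GL}{GL}
\newcommand\CC{\mathbb{C}}
\newcommand\PP{\mathbb{P}}
\newcommand\N{\mathbb{N}}
\newcommand\cO{\mathcal{O}}
\newcommand\cU{\mathcal{U}}
\newcommand\cV{\mathcal{V}}
\newcommand\bfb{\mathbf{b}}
\newcommand\bfc{\mathbf{c}}

\begin{document}
\title{Characteristic numbers of general tensors of every rank}
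\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14C17, 14N07, 14N15, 05E14, 52B40}

\begin{abstract}
We compute all characteristic numbers of a general tensor in $\CC^a\otimes\CC^n\otimes\CC^n$ or $\CC^a\otimes S^2\CC^n$ of any rank $r\geq\max(a,n)$. The formula joins the two previously understood extremes, mixed Eulerian numbers and Schubert's numbers of collineations and quadrics. It also allows the first factors of the decomposition to realize an arbitrary complex matroid. In that case the maximum likelihood degree is a positive combination of coefficients of the Tutte polynomial. As an application, we answer a question of Conner and Micha{\l}ek: the characteristic numbers in $\CC^a\otimes\CC^n\otimes\CC^n$ become generic exactly at rank $n+a-\lceil\sqrt a\,\rceil$.
\end{abstract}

\maketitle

\section{Introduction}
\subsection{Characteristic numbers}
Counting quadrics tangent to given linear spaces is among the oldest problems of enumerative geometry \cite{Schubert}. Each tangency condition is a linear equation on the minors of a fixed size. The same count therefore makes sense in any linear space of square matrices, and Conner and Micha{\l}ek \cite{CM} used it to define invariants of tensors.

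We treat two cases at once. Throughout, $W_n$ is either the space of all complex $n\times n$ matrices or the space of symmetric ones. We regard a tensor in $(\CC^a)^*\otimes W_n$ as a linear map $Q:\CC^a\to W_n$, and call it \emph{regular} if some $Q(x)$ is invertible.

\begin{defi}
Let $Q$ be regular. For $k=1,\dots,n-1$ the $k\times k$ minors of $Q(x)$ define a rational map from $\PP^{a-1}$ to a projective space. On the closure of the joint graph of these maps, let $\Lambda_k$ be the pull-back of the $k$-th hyperplane class, and let $H$ be the pull-back of the hyperplane class of $\PP^{a-1}$. For $\bfc\in\N_0^{n-1}$ with $|\bfc|:=\sum c_k=a-1$, the \emph{characteristic number} is
\[
N_Q(\bfc):=\int\Lambda_1^{c_1}\cdots\Lambda_{n-1}^{c_{n-1}}.
\]
\end{defi}

Thus $N_Q(\bfc)$ counts the points $[x]$ with $Q(x)$ invertible at which, for every $k$, $c_k$ general linear combinations of $k\times k$ minors vanish. It is zero if $Q$ is not injective. By generic flatness it is constant on a dense Zariski open subset of any irreducible family of regular tensors.

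Two extremes are well understood. For general $Q$ we write $N_n(\bfc)$ and speak of \emph{Schubert numbers}. These are intersection numbers on the variety of complete collineations or complete quadrics, and classical methods compute them \cite{Schubert, DP, LLT}. When $Q$ is diagonal, one obtains the matroidal mixed Eulerian numbers \cite{BST, KK}. They include Postnikov's mixed Eulerian numbers \cite{Postnikov} and the coefficients of the reduced characteristic polynomial \cite{HK}. Liu, Micha{\l}ek and Weigert \cite{LMW} gave explicit formulas for them, proved that they are equivalent to Derksen's $\mathcal G$-invariant, and pointed to tensors as a natural further setting.

The two extremes are connected by \emph{rank}. This is the least $r$ for which
\begin{equation}\label{eq:decomp}
Q(x)=\sum_{j=1}^r\xi_j(x)\,u_jv_j^{T},
\end{equation}
with linear forms $\xi_j$ and vectors $u_j,v_j\in\CC^n$. In the symmetric case we always require $u_j=v_j$. A regular tensor of rank $n$ is diagonal in suitable bases, and for large $r$ every tensor has such a decomposition.

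Let $b_{a,n,r}$ be the number $N_Q(0,\dots,0,a-1)$ for a general tensor of rank at most $r$. With a view to lower bounds on rank, Conner and Micha{\l}ek tabulated it numerically for $n\leq 6$ \cite[Section 4]{CM}. For $a=n=3,\dots,8$ they observed that it reaches the generic value at $r=4,6,7,9,11,13$, and they asked where this transition happens. We address the following broader form of their problem.

\begin{question}\label{q:main}
What are the characteristic numbers of a general tensor of rank $r$, and from which rank on do they equal the Schubert numbers?
\end{question}

Corollary \ref{cor:rank} and Theorem \ref{thm:transition} answer both parts.

\subsection{Geometry of rank decompositions}
The nonzero forms $\xi_1,\dots,\xi_r$ in \eqref{eq:decomp} realize a loopless matroid $M$ on $E=\{1,\dots,r\}$. We assume that they span $(\CC^a)^*$, so $M$ has rank $a$. We keep these forms arbitrary and choose only the vectors $u_j,v_j$ generally. The matroid then plays the role that the Newton polytope plays for a polynomial with general coefficients.

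Let $X_E$ be the permutohedral variety of dimension $r-1$. The squarefree monomials of degree $k$ define a base-point-free divisor class $L_k$ on it, and $M$ defines a class $[X_M]$ of dimension $a-1$. The \emph{matroidal mixed Eulerian numbers} are
\[
A_M(c_1,\dots,c_{r-1}):=\int_{X_E}[X_M]L_1^{c_1}\cdots L_{r-1}^{c_{r-1}}.
\]
For the Boolean matroid $U_{r,r}$ they are the mixed Eulerian numbers $A(c_1,\dots,c_{r-1})$.

For $r>n$ the permutohedral variety need not resolve the maps given by minors. However, after extracting square roots of the $\xi_j$, the matrix $Q$ becomes a pairing between two tautological bundles in the sense of \cite{BEST}. We prove that this pairing is transversal to all rank strata, also on the toric boundary. The remaining base loci therefore contribute universal symmetric polynomials. Klyachko's relations \cite{Klyachko} reduce these polynomials to particular values, which turn out to be Schubert numbers of smaller matrices.

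\subsection{Statements of the main results}
Our first theorem describes the difference from the Schubert number as a sum over large flats.

\begin{thm}\label{thm:main}
Let $\xi_1,\dots,\xi_r\in(\CC^a)^*$ realize a loopless matroid $M$ of rank $a$, and let $2\leq n\leq r$. Let $Q$ be given by \eqref{eq:decomp} with general $u_j,v_j\in\CC^n$. Then for every $\bfc\in\N_0^{n-1}$ with $|\bfc|=a-1$,
\[
N_Q(\bfc)=N_n(\bfc)-\sum_{\substack{1\leq i\leq n-2\\ c_i=0}}N_{n-i}(c_{i+1},\dots,c_{n-1})\sum_F(-1)^{t_F}A_{M/F}(c_1,\dots,c_{i-2},c_{i-1}+t_F).
\]
The inner sum runs over the flats $F$ with $|E\setminus F|=i$ and
\[
t_F:=c_{i+1}+\dots+c_{n-1}-\rk F\geq0.
\]
For $i=1$ we have $t_F=0$, and the factor $A_{M/F}$ equals $1$.
\end{thm}

Uniform matroids give the first half of the answer to Question \ref{q:main}.

\begin{cor}\label{cor:rank}
Let $n\geq2$ and $r\geq\max(a,n)$. The characteristic numbers of a general tensor of rank at most $r$ are
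\[
N_n(\bfc)-\sum_i(-1)^{t_i}\binom ri A(c_1+r-a,c_2,\dots,c_{i-2},c_{i-1}+t_i)\,N_{n-i}(c_{i+1},\dots,c_{n-1}).
\]
Here $t_i:=c_{i+1}+\dots+c_{n-1}-r+i$, and the sum runs over $1\leq i\leq n-2$ with $c_i=0$ and $t_i\geq0$. For $i\leq2$ the factor $A$ equals $1$.
\end{cor}

For the degree of the variety of inverse matrices there is a formula without signs. In the setting of Theorem \ref{thm:main}, put
\[
b(M,n):=N_Q(0,\dots,0,a-1),\qquad \phi(n,a):=N_n(0,\dots,0,a-1).
\]
For $n=1$ we set both equal to $1$ if $a=1$, and to $0$ otherwise. In the symmetric case $\phi(n,a)$ is the maximum likelihood degree of a general linear concentration model \cite{SU}. Explicit formulas for $\phi$ are given in \cite{MMMSV}. We also put
\[
\varepsilon(a,s):=b(U_{a,a},s),\qquad 1\leq s\leq a,
\]
and $\varepsilon(a,s):=0$ for other $s$. This is the number obtained by inverting the span of $a$ general $s\times s$ matrices of rank one.

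\begin{thm}\label{thm:Tutte}
Let $M$ be a loopless matroid of rank $a$ on $r$ elements, realizable over $\CC$, with Tutte polynomial $T_M$. Then
\[
\sum_{n=1}^r b(M,n)\,y^n=y^{r-a}\,T_M(1,1/y)\sum_{s=1}^a\varepsilon(a,s)\,y^s,
\]
and for all $s\geq1$,
\[
\varepsilon(a,s)=\sum_{k=0}^{s-1}(-1)^k\binom ak\phi(s-k,a).
\]
Moreover, for $Q$ as in Theorem \ref{thm:main}, the number $b(M,n)$ is the maximum likelihood degree, that is, the degree of the gradient map of $\det Q$ on $\PP^{a-1}$.
\end{thm}

The formula for $\varepsilon$ is the classical alternating sum for Eulerian numbers, with $\phi(m,a)$ in place of $m^{a-1}$. Factorizations through $T_M(1,y)$ were found for matroidal mixed Eulerian numbers by Berget, Spink and Tseng \cite{BST} and by Katz and Kutler \cite{KK}.

Finally, let $\sigma(a)$ be the least $s$ with $\dim W_s\geq a$. It equals $\lceil\sqrt a\,\rceil$ for arbitrary matrices and $\lceil(\sqrt{8a+1}-1)/2\rceil$ for symmetric ones.

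\begin{thm}\label{thm:transition}
Let $n\geq2$, $a\leq\dim W_n$ and $r\geq\max(a,n)$. Put $r_0:=n+a-\sigma(a)$.
\begin{enumerate}
\item We have
\[
b_{a,n,r}=\sum_{k=0}^{r-a}\binom{k+a-1}{a-1}\varepsilon(a,n-k).
\]
\item If $r<r_0$, then $b_{a,n,r}<b_{a,n,r+1}$.
\item If $r\geq r_0$, then every characteristic number of a general tensor of rank at most $r$ equals the Schubert number.
\item The numbers in Corollary \ref{cor:rank} are sharp upper bounds for the characteristic numbers of all regular tensors of border rank at most $r$.
\end{enumerate}
\end{thm}

Hence comparing the characteristic numbers of a tensor with these bounds can certify border rank at least $r_0$, and never more.

\begin{ex}
For arbitrary matrices and $a=n=3,\dots,8$ we get $r_0=4,6,7,9,11,13$, as observed in \cite{CM}. For $a=6$ and $m=1,\dots,6$, the values of $\phi(m,6)$ are $0,0,8,103,524,1760$. Thus $\varepsilon(6,s)=8,55,26,1$ for $s=3,4,5,6$. For $r=6,7,8,9$ the numbers $b_{6,6,r}$ are the partial sums of
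\[
1+6\cdot26+21\cdot55+56\cdot8,
\]
namely $1,157,1312,1760$. These agree with the numerical table in \cite[Section 4]{CM}.
\end{ex}

\section{Geometry and Combinatorics}
All Chow rings have rational coefficients.

\subsection{Matroids and the permutohedral variety}
We write $M|F$ for restriction, $M/F$ for contraction, and $M_e$ for the truncation of $M$ to rank $e$. The M\"obius function of the lattice of flats is $\mu$.

The variety $X_E$ is a toric blow-up of $\PP^{r-1}$. Let $t_1,\dots,t_r$ be the homogeneous coordinates. Each ordering of $E$ gives an affine chart of $X_E$. For the standard ordering its coordinates are $t_2/t_1,\dots,t_r/t_{r-1}$. For $\emptyset\subsetneq F\subsetneq E$, let $x_F$ be the boundary divisor over the subspace $\{t_j=0:j\in F\}$. We set $L_0=L_r=0$ and
\[
\ell_k:=L_k-L_{k-1},\qquad S_i:=\sum_{|E\setminus F|=i}x_F .
\]
The following facts are known; see \cite[Sections 1.2, 2.2 and 2.5]{LMW} and \cite{HK, BEST, KK}.

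\begin{prop}\label{prop:facts}
Let $M$ be a loopless matroid of rank $a$ on $E$.
\begin{enumerate}
\item For $1\leq i<r$ we have $S_i=\ell_i-\ell_{i+1}$.
\item The divisor $x_F$ is isomorphic to $X_F\times X_{E\setminus F}$. Let $i=|E\setminus F|$. The class $L_k$ restricts to $1\otimes L_k$ for $k<i$, to $0$ for $k=i$, and to $L_{k-i}\otimes1$ for $k>i$.
\item The class $[X_M]$ restricts to $[X_{M|F}]\otimes[X_{M/F}]$ on $x_F$. This is zero unless $F$ is a flat.
\item For $1\leq e\leq a$ we have $[X_M]L_1^{a-e}=[X_{M_e}]$. Further, $\int[X_M]L_1^{a-1}=1$ and $\int[X_M]L_{r-1}^{a-1}=(-1)^a\mu(\emptyset,E)$.
\item If $\xi_1,\dots,\xi_r$ realize $M$, then $[X_M]$ is the class of the strict transform of the linear space $\PP^{a-1}\subset\PP^{r-1}$ that they parametrize.
\end{enumerate}
\end{prop}

We need the following consequence of Klyachko's relations $L_iS_i=0$.

\begin{lemma}\label{lem:power}
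For $1\leq i<r$ and $p\geq1$ we have $S_i\cdot(\ell_1^p+\dots+\ell_i^p)=0$.
\end{lemma}
\begin{proof}
By Proposition \ref{prop:facts}(2) we have $L_iS_i=0$, hence $L_i\ell_i=L_i\ell_{i+1}$. It suffices to show that $\ell_1^p+\dots+\ell_i^p=L_i\ell_i^{p-1}$. This is clear for $i=1$, and the inductive step is
\[
L_i\ell_i^{p-1}+\ell_{i+1}^p=(L_i+\ell_{i+1})\ell_{i+1}^{p-1}=L_{i+1}\ell_{i+1}^{p-1}.\qedhere
\]
\end{proof}

\subsection{Transversal pairings}
Let $Y$ be a smooth irreducible variety. A \emph{pairing} of size $n$ on $Y$ is a map $q:\cU\otimes\cV\to\cO_Y$, where $\cU$ and $\cV$ are vector bundles of rank $n$. In the symmetric case we require $\cU=\cV$ and $q$ symmetric. Locally, $q$ is a function with values in $W_n$.

A \emph{kernel form} of a matrix $K\in W_n$ is a bilinear form on $\ker K^T\times\ker K$, required to be symmetric in the symmetric case. The kernel forms make up the normal space at $K$ to the matrices of the same rank. Restricting the derivative of $q$ to the kernels gives a linear map from $T_yY$ to the kernel forms of $q(y)$. It does not depend on the local frames.

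\begin{defi}
A pairing $q$ is \emph{transversal} if this map is surjective at every $y\in Y$.
\end{defi}

Transversality is preserved by adding an identity block to $q$. The next lemma is the usual Bertini argument.

\begin{lemma}\label{lem:Bertini}
Let $\Omega$ be a smooth irreducible variety and $q$ a transversal pairing on $Y\times\Omega$. Then $q$ is transversal on $Y\times\{\omega\}$ for general $\omega\in\Omega$.
\end{lemma}
\begin{proof}
Each locus $Z$ of constant rank is smooth, and its normal spaces are the spaces of kernel forms. By generic smoothness, $Z\to\Omega$ is a submersion at all points over a general $\omega$. At such a point $TZ$ and $TY$ span the tangent space of $Y\times\Omega$. So $TY$ surjects onto the normal space.
\end{proof}

\begin{lemma}\label{lem:linear}
Let $K=\Delta_0+P^T\Delta_1R$, where $\Delta_0,\Delta_1$ are invertible diagonal matrices and $P,R$ are rectangular matrices of the same size, equal in the symmetric case. Every kernel form of $K$ is induced by a first order variation of $(P,R)$.
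\end{lemma}
\begin{proof}
If $Kw=0$ and $Rw=0$, then $\Delta_0w=0$. Hence $\Delta_1R$ is injective on $\ker K$. A variation $(\dot P,\dot R)$ induces the form
\[
(w',w)\longmapsto(\dot Pw')^T\Delta_1Rw+(Pw')^T\Delta_1\dot Rw .
\]
The restriction of $\dot P$ to $\ker K^T$ is arbitrary, so the first summand is an arbitrary bilinear form. For arbitrary matrices we take $\dot R=0$. In the symmetric case $\dot R=\dot P$, and the second summand is the transpose of the first.
\end{proof}

\subsection{Computing intersection numbers}
A transversal pairing $q$ is nondegenerate on a dense open set. Choose a proper birational map $\pi:\widetilde Y\to Y$ from a variety on which, for each $k$, the ideal of $k\times k$ minors of $q$ defines a Cartier divisor $D_k$. By the projection formula, the push-forwards of monomials in the $D_k$ do not depend on $\pi$. Up to sign they are mixed Segre classes, cf.~\cite{KT, CR}. As for Thom polynomials of degeneracy loci, transversality makes them universal.

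\begin{lemma}\label{lem:universal}
For each $\bfb\in\N_0^{n-1}$ there is a symmetric homogeneous polynomial $\psi_\bfb$ of degree $|\bfb|$ in $n$ variables with the following property. Let $q$ be a transversal pairing of size $n$ with
\[
c(\cU^*)=c(\cV^*)=\prod_{k=1}^n(1+z_k/2),\qquad z_k\in\CH^1(Y).
\]
Then $\pi_*\prod_k(-D_k)^{b_k}=\psi_\bfb(z_1,\dots,z_n)$.
\end{lemma}
\begin{proof}
The group $G=\GL_n\times\GL_n$, or $G=\GL_n$ in the symmetric case, acts on $W_n$. Its orbits are the rank strata. Blow up the product of the ideals of minors in $W_n$ and push forward $\prod_k(-D_k)^{b_k}$. This gives a class of degree $|\bfb|$ in the equivariant Chow ring $\CH_G(W_n)=\CH_G(\mathrm{pt})$ \cite{EG}. Such a class is a polynomial in the Chern classes of the standard representations.

Let $\mathcal P\to Y$ be the principal $G$-bundle of frames. The pairing defines an equivariant map $\mathcal P\to W_n$. Its derivative reaches the tangent space of each orbit by equivariance, and the normal space by transversality. So the map is smooth, hence flat. Flat pull-back commutes with blowing up, with intersecting with Cartier divisors, and with proper push-forward. Thus our class in $\CH(Y)=\CH_G(\mathcal P)$ is the same polynomial in the Chern classes of $\cU$ and $\cV$. Substituting the given Chern classes defines $\psi_\bfb$.
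\end{proof}

For $\bfc\in\N_0^{n-1}$ we introduce the polynomials
\begin{align*}
\Theta_\bfc(\lambda_1,\dots,\lambda_{n-1};z_1,\dots,z_n)&:=\sum_{\bfb\leq\bfc}\psi_\bfb(z)\prod_{k=1}^{n-1}\binom{c_k}{b_k}\lambda_k^{c_k-b_k},\\
\theta_\bfc(z_1,\dots,z_n)&:=\Theta_\bfc(z_1,\,z_1+z_2,\,\dots,\,z_1+\dots+z_{n-1};\,z_1,\dots,z_n).
\end{align*}
Both are homogeneous of degree $|\bfc|$. In the setting of Lemma \ref{lem:universal}, any classes $\lambda_k\in\CH^1(Y)$ satisfy
\begin{equation}\label{eq:Theta}
\pi_*\prod_k(\pi^*\lambda_k-D_k)^{c_k}=\Theta_\bfc(\lambda;z).
\end{equation}
We will need only the following values of $\Theta_\bfc$.

\begin{lemma}\label{lem:Schubert}
Let $0\leq i<n$ and $e=c_{i+1}+\dots+c_{n-1}$. As polynomials in $\lambda_1,\dots,\lambda_i,y$,
\begin{multline*}
\Theta_\bfc\big(\lambda_1,\dots,\lambda_i,\,y,2y,\dots,(n-1-i)y;\ \underbrace{0,\dots,0}_{i},y,\dots,y\big)\\
=\lambda_1^{c_1}\cdots\lambda_i^{c_i}\,N_{n-i}(c_{i+1},\dots,c_{n-1})\,y^e.
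\end{multline*}
For $i=n-1$ the Schubert number on the right is $1$.
\end{lemma}
\begin{proof}
Let $Q':\CC^{m+1}\to W_{n-i}$ be a general linear map. On $Y=\PP^m$ take the bundles $\cU=\cV=\cO^{i}\oplus\cO(-1)^{n-i}$ and the pairing
\[
q=I_i\oplus Q'(t_0^2,\dots,t_m^2).
\]
At each point, varying $Q'$ changes the second block arbitrarily. So $q$ is transversal by Lemma \ref{lem:Bertini}. Lemma \ref{lem:universal} applies with $z=(0,\dots,0,y,\dots,y)$, where $y=c_1(\cO(2))$.

For $k\leq i$ we have $D_k=0$. Taking $m\geq|\bfb|$, we see that the polynomial $\psi_\bfb(0,\dots,0,y,\dots,y)$ vanishes whenever $b_k>0$ for some $k\leq i$. Hence the left side of the lemma equals $\lambda_1^{c_1}\cdots\lambda_i^{c_i}\,\kappa y^e$ for a constant $\kappa$, and by \eqref{eq:Theta},
\[
\kappa y^e=\pi_*\prod_{k>i}\big((k-i)\pi^*y-D_k\big)^{c_k}.
\]
For $k>i$, the divisor $D_k$ is cut out by the minors of size $k-i$ of the second block. So $(k-i)\pi^*y-D_k$ is the pull-back of the hyperplane class under the map given by these minors. Now take $m=e$. Squaring the coordinates of $\PP^e$ has degree $2^e$, so taking degrees gives $2^e\kappa=2^eN_{n-i}(c_{i+1},\dots,c_{n-1})$.
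\end{proof}

\section{Main Theorems}
\subsection{Characteristic numbers on the permutohedral variety}
We keep the assumptions of Theorem \ref{thm:main}. Let $U,V$ be the $r\times n$ matrices with rows $u_j^T,v_j^T$, so that $Q=U^T\diag(\xi)V$. Let $\Omega$ be the set of pairs $(U,V)$ such that, for every $k$, all maximal minors of the first $k$ columns of both matrices are nonzero. In the symmetric case $\Omega$ consists only of pairs with $U=V$.

After any reordering of $E$ we may normalize as follows. Let $U_0,V_0$ be the top $n\times n$ blocks, and write
\[
UU_0^{-1}=\begin{pmatrix}I\\ P\end{pmatrix},\qquad VV_0^{-1}=\begin{pmatrix}I\\ R\end{pmatrix}.
\]
We index the rows of $P$ and $R$ by $j>n$. Then
\begin{equation}\label{eq:normal}
\widehat Q:=U_0^{-T}QV_0^{-1}=\diag(\xi_1,\dots,\xi_n)+P^T\diag(\xi_{n+1},\dots,\xi_r)R .
\end{equation}
The $k\times k$ minors of $Q$ and of $\widehat Q$ span the same space.

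\begin{lemma}\label{lem:block}
Let $\mathfrak o\supset\CC$ be a discrete valuation ring with maximal ideal $\mathfrak m$ and valuation $\nu$. Give the $\xi_j$ nonzero values in its fraction field, with $\nu(\xi_1)\leq\dots\leq\nu(\xi_r)$ and $\xi_n=1$. Let $h<n$ be the number of $j$ with $\nu(\xi_j)<0$. Write
\[
\widehat Q=\begin{pmatrix}B&C\\ C'&K\end{pmatrix},
\]
with $B$ of size $h\times h$. Then $C,C',K$ have entries in $\mathfrak o$, the matrix $B$ lies in $\diag(\xi_1,\dots,\xi_h)\GL_h(\mathfrak o)$, and $B^{-1}$ has entries in $\mathfrak m$. Moreover,
\[
\widehat Q=\begin{pmatrix}I&0\\ C'B^{-1}&I\end{pmatrix}\begin{pmatrix}B&0\\0&K'\end{pmatrix}\begin{pmatrix}I&B^{-1}C\\0&I\end{pmatrix},\qquad K':=K-C'B^{-1}C .
\]
Modulo $\mathfrak m$, the outer factors are the identity and $K'$ equals $K$.
\end{lemma}
\begin{proof}
By \eqref{eq:normal}, the matrix $\widehat Q-\diag(\xi_1,\dots,\xi_h,0,\dots,0)$ has entries in $\mathfrak o$. Since $\xi_1^{-1},\dots,\xi_h^{-1}\in\mathfrak m$, the matrix $\diag(\xi_1,\dots,\xi_h)^{-1}B$ is the identity modulo $\mathfrak m$. This proves the claims about $B$. The factorization is block Gaussian elimination.
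\end{proof}

The next proposition is the geometric core of the article. Square roots of line bundles were used for symmetric degeneracy loci by Harris and Tu \cite{HT}. Here we take square roots of all torus coordinates.

\begin{prop}\label{prop:class}
For general $(U,V)\in\Omega$ the tensor $Q$ is regular, and for all $\bfc\in\N_0^{n-1}$ with $|\bfc|\leq a-1$,
\[
\int H^{a-1-|\bfc|}\Lambda_1^{c_1}\cdots\Lambda_{n-1}^{c_{n-1}}=\int_{X_E}[X_M]\,L_1^{a-1-|\bfc|}\,\theta_\bfc(\ell_1,\dots,\ell_n).
\]
\end{prop}
\begin{proof}
The map $t\mapsto t^2$ on the torus extends to a finite map $\mathrm{sq}:X_E\to X_E$, with $\mathrm{sq}^*L_k=2L_k$. Let $Z\subset X_E$ be the strict transform of $\PP^{a-1}$. Let $Y$ be a resolution of a component of $\mathrm{sq}^{-1}(Z)$ that dominates $Z$. We obtain maps $\rho:Y\to X_E$ and $f=\mathrm{sq}\circ\rho$. They satisfy $f_*[Y]=\delta[X_M]$ for some $\delta>0$. On $Y$ we may write $\xi_j=t_j^2$.

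\emph{Step 1: The pairing.} Over the torus, consider the column spans of $\diag(t)U$ and $\diag(t)V$. On the chart of the standard ordering they are the column spans of
\[
\begin{pmatrix}I\\ \widetilde P\end{pmatrix},\quad\begin{pmatrix}I\\ \widetilde R\end{pmatrix},\qquad \widetilde P_{jk}=P_{jk}\frac{t_j}{t_k},\quad\widetilde R_{jk}=R_{jk}\frac{t_j}{t_k}\qquad(k\leq n<j).
\]
These entries are regular on the chart, and the other charts are analogous. So the spans extend to subbundles $\cU,\cV$ of $\cO^r$ on $X_E$. They are tautological subbundles of a uniform matroid, as in \cite{BEST}.

The first $k$ columns of $U$ similarly give a subbundle $\cU_k\subset\cU$. Its Pl\"ucker coordinates are nonzero multiples of the squarefree monomials of degree $k$, so $c_1(\cU_k^*)=L_k$. This flag shows that $c(\cU^*)=\prod_{k\leq n}(1+\ell_k)$, and the same holds for $\cV$. After pulling back by $\rho$, the Chern classes have the form required in Lemma \ref{lem:universal}, with $z_k=f^*\ell_k$.

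Let $q$ be the restriction of the standard bilinear form on $\cO^r$ to $\rho^*\cU\otimes\rho^*\cV$. In the above frames,
\begin{equation}\label{eq:q}
q=I+\widetilde P^T\widetilde R=\tau^{-1}\widehat Q\tau^{-1},\qquad \tau:=\diag(t_1,\dots,t_n).
\end{equation}

\emph{Step 2: Transversality.} The construction gives a pairing on $Y\times\Omega$. Fix a point of $Y$, which we may assume lies over the standard chart. Let $J_0$ be the set of $k\leq n$ with $t_n/t_k\neq0$ at this point. Let $J_1$ be the set of $j>n$ with $t_j/t_n\neq0$. For $k\leq n<j$, the ratio $t_j/t_k$ is nonzero exactly when $(j,k)\in J_1\times J_0$.

Thus $\widetilde P$ and $\widetilde R$ are supported on the block $J_1\times J_0$, and moving in $\Omega$ varies this block arbitrarily. The matrix $q$ is the direct sum of an identity matrix and a matrix on $J_0$ of the form in Lemma \ref{lem:linear}. So the pairing is transversal on $Y\times\Omega$. By Lemma \ref{lem:Bertini} it is transversal on $Y$ for general $(U,V)$. In particular, $Q$ is regular.

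\emph{Step 3: The divisors of minors.} Choose $\pi:\widetilde Y\to Y$ with $\widetilde Y$ smooth, such that the divisors $D_k$ of $q$ are defined and the maps given by minors of $Q$ are morphisms. We claim that on $\widetilde Y$,
\begin{equation}\label{eq:Lambda}
\Lambda_k=\pi^*f^*L_k-D_k .
\end{equation}
Both $\Lambda_k$ and $\pi^*f^*L_k$ equal $kH$ minus the fixed divisor of a linear system. The first system is spanned by the $k\times k$ minors of $Q$, and the second by the squarefree monomials of degree $k$ in the $\xi_j$. We must show that the two fixed divisors differ by $D_k$.

Let $\mathfrak o$ be the local ring of a prime divisor of $\widetilde Y$. Order $E$ so that $\nu(t_1)\leq\dots\leq\nu(t_r)$, and scale so that $t_n=1$. We apply Lemma \ref{lem:block}. Let $0\leq e_{h+1}\leq\dots\leq e_n$ be the valuations of the elementary divisors of $K'$. Those of $\widehat Q$ are then, in increasing order,
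\[
\nu(\xi_1),\dots,\nu(\xi_h),\ e_{h+1},\dots,e_n.
\]
By \eqref{eq:q}, the matrix $q$ has entries in $\mathfrak o$, and its upper left $h\times h$ block is the identity modulo $\mathfrak m$. The Schur complement of this block is $K'$, multiplied on both sides by the unit $\diag(t_{h+1},\dots,t_n)^{-1}$. Hence the elementary divisors of $q$ have valuations
\[
0,\dots,0,\ e_{h+1},\dots,e_n .
\]
The least valuation of a $k\times k$ minor is the sum of the first $k$ entries of such a list. Since $\nu(\xi_j)=0$ for $h<j\leq n$, the values for $\widehat Q$ and for $q$ differ by $\nu(\xi_1\cdots\xi_k)$. This is the least valuation of a squarefree monomial of degree $k$, which proves \eqref{eq:Lambda}.

By \eqref{eq:Theta} and \eqref{eq:Lambda} we have $\pi_*\prod_k\Lambda_k^{c_k}=f^*\theta_\bfc(\ell_1,\dots,\ell_n)$. Also $H=\pi^*f^*L_1$. Taking degrees and dividing by $\delta$ finishes the proof.
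\end{proof}

\begin{rem}
The class $[X_M]$ is valuative \cite{BEST}, and the $\ell_k$ are invariant under permutations of $E$. So the right side of Proposition \ref{prop:class} is a valuative invariant of matroids. In particular, the characteristic numbers of $Q$ depend only on the $\mathcal G$-invariant of $M$.
\end{rem}

\subsection{Explicit formulas for characteristic numbers}
We evaluate $\theta_\bfc(\ell_1,\dots,\ell_n)$ by making its arguments equal one at a time. Each step produces a multiple of some $S_i$. We then restrict to products of smaller permutohedral varieties, following the adaptation of Schubert's method in \cite{LMW}.

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $1\leq i\leq n$ put
\[
\eta_i:=\theta_\bfc(\ell_1,\dots,\ell_{i-1},\ell_i,\ell_i,\dots,\ell_i)\in\CH^{a-1}(X_E).
\]
Proposition \ref{prop:class} gives $\int[X_M]\eta_n=N_Q(\bfc)$. Lemma \ref{lem:Schubert} with $i=0$ gives $\eta_1=N_n(\bfc)L_1^{a-1}$, so $\int[X_M]\eta_1=N_n(\bfc)$. It remains to compute the consecutive differences.

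Fix $1\leq i<n$, and let $e=c_{i+1}+\dots+c_{n-1}$. Consider the polynomial
\[
g(y):=\theta_\bfc(\ell_1,\dots,\ell_i,y,\dots,y)=\sum_p g_py^p\in\CH(X_E)[y].
\]
Since $S_i=\ell_i-\ell_{i+1}$, we have
\[
\eta_{i+1}-\eta_i=g(\ell_{i+1})-g(\ell_i)=-S_i\sum_pg_p\sum_{t=0}^{p-1}\ell_i^{\,t}\ell_{i+1}^{\,p-1-t}.
\]
So we need the coefficients $g_p$ only modulo the annihilator of $S_i$. Modulo this ideal, Lemma \ref{lem:power} shows that $L_i$ vanishes. It also shows that the tuples $(\ell_1,\dots,\ell_i,y,\dots,y)$ and $(0,\dots,0,y,\dots,y)$ have the same power sums. Hence every $\psi_\bfb$ takes the same value on them, and
\[
g(y)\equiv\Theta_\bfc\big(L_1,\dots,L_{i-1},0,\,y,2y,\dots,(n-1-i)y;\ 0,\dots,0,y,\dots,y\big).
\]
By Lemma \ref{lem:Schubert}, the difference $\eta_{i+1}-\eta_i$ is zero if $c_i>0$. If $c_i=0$, then
\[
\eta_{i+1}-\eta_i=-N_{n-i}(c_{i+1},\dots,c_{n-1})\,S_i\,L_1^{c_1}\cdots L_{i-1}^{c_{i-1}}\sum_{t=0}^{e-1}\ell_i^{\,t}\ell_{i+1}^{\,e-1-t}.
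\]
This vanishes for $i=n-1$, because then $e=0$.

Multiply by $[X_M]$ and expand $S_i$ into the divisors $x_F$. By Proposition \ref{prop:facts}, only flats contribute. On $x_F$ the class $\ell_i$ restricts to $-1\otimes L_{i-1}$, and $\ell_{i+1}$ restricts to $L_1\otimes1$. Apart from the common factor $-N_{n-i}(c_{i+1},\dots,c_{n-1})$, the term indexed by $F$ and $t$ has degree
\[
(-1)^t\int_{X_F}[X_{M|F}]L_1^{e-1-t}\cdot\int_{X_{E\setminus F}}[X_{M/F}]L_1^{c_1}\cdots L_{i-1}^{c_{i-1}}L_{i-1}^{t}.
\]
The first integral is $1$ if $t=e-\rk F=t_F$, and $0$ otherwise. For $t=t_F$ the second integral is the matroidal mixed Eulerian number in the theorem. Summing over $i$ and $F$ proves the formula.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:rank}]
General forms $\xi_j$ realize $M=U_{a,r}$. Its proper flats are the sets of size at most $a-1$, and their rank is their size. So $t_F=t_i$ in Theorem \ref{thm:main}. If $t_i\geq0$, then $r-i\leq a-1$, and all $\binom ri$ sets of size $r-i$ are flats. Each contraction $M/F$ is uniform of rank $i-(r-a)$ on $i$ elements. Its class is $L_1^{r-a}$ by Proposition \ref{prop:facts}(4).
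\end{proof}

\subsection{The Tutte polynomial and the maximum likelihood degree}
For an arbitrary tensor, the maximum likelihood degree can be smaller than the degree of the variety of inverses \cite{SU}. The next lemma excludes this in our setting. For diagonal matrices it is proved in \cite[Section 3]{CM}.

\begin{lemma}\label{lem:ML}
Let $Q$ be as in Theorem \ref{thm:main}. Let $[\Sigma]\in\PP(W_n)$ lie in the closure of the set of inverses $[Q(x)^{-1}]$. Then $\tr(Q(x')\Sigma)\neq0$ for some $x'\in\CC^a$.
\end{lemma}
\begin{proof}
The point $[\Sigma]$ is the limit of $[Q(x)^{-1}]$ along a vector $x$ of formal Laurent series. We may assume that all $\xi_j(x)$ are nonzero. Reorder $E$ and rescale $x$ so that Lemma \ref{lem:block} applies. The statement is invariant under change of bases, so we replace $Q$ by $\widehat Q$.

The entries of $B^{-1}$ have positive valuation. Since $K'$ has entries in $\mathfrak o$, some entry of $K'^{-1}$ has nonpositive valuation. The factorization in Lemma \ref{lem:block} therefore gives $\Sigma=0\oplus\Sigma_0$, where $[\Sigma_0]$ is the limit of $[K'^{-1}]$.

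For $x'\in\CC^a$, let $K(x')$ be the lower right block of $\widehat Q(x')$ of size $n-h$. We need $x'$ with $\tr(K(x')\Sigma_0)\neq0$. Let $x^0\in\CC^a$ be the constant coefficient of $x$. Then $K'$ reduces to $K(x^0)$ modulo $\mathfrak m$. If $K(x^0)$ is invertible, then $\Sigma_0$ is a nonzero multiple of its inverse, and $x'=x^0$ works.

Otherwise $K'^{-1}$ has a pole, so $K(x^0)\Sigma_0=\Sigma_0K(x^0)=0$. Hence pairing with $\Sigma_0$ is a nonzero linear function on the kernel forms of $K(x^0)$. Consider the smooth variety
\[
Y':=\{x'\in\CC^a:\ \xi_j(x')\neq0\text{ if }\nu(\xi_j(x))=0,\quad \xi_j(x')=0\text{ if }\nu(\xi_j(x))>0\},
\]
which contains $x^0$. By \eqref{eq:normal}, on $Y'$ the matrix $K(x')$ has the form in Lemma \ref{lem:linear}, with submatrices of $P$ and $R$. Only finitely many orderings, values of $h$ and varieties $Y'$ can occur. By Lemma \ref{lem:Bertini}, for general $(U,V)$ all the resulting pairings $K$ are transversal. Since $K$ is linear, some tangent vector $x'\in T_{x^0}Y'\subset\CC^a$ satisfies $\tr(K(x')\Sigma_0)\neq0$.
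\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:Tutte}]
The gradient of $\det Q$ at $x$ is proportional to the linear form $x'\mapsto\tr(Q(x')Q(x)^{-1})$. So the gradient map is inversion followed by a linear projection. By Lemma \ref{lem:ML}, this projection is a morphism on the closure of the set of inverses. Hence the gradient map pulls the hyperplane class back to $\Lambda_{n-1}$, and its degree is $b(M,n)$.

Next, take $\bfc=(0,\dots,0,a-1)$ in Theorem \ref{thm:main}. Then $t_F=a-1-\rk F$. By Proposition \ref{prop:facts}(4), the factor $-(-1)^{t_F}A_{M/F}(0,\dots,0,t_F)$ equals $\mu(F,E)$. For $1\leq n\leq r$ we obtain
\begin{equation}\label{eq:Mobius}
b(M,n)=\sum_{\substack{F\text{ flat}\\ |E\setminus F|<n}}\mu(F,E)\,\phi(n-|E\setminus F|,a).
\end{equation}
For $n=1$ this holds by definition. For $n\geq2$ the additional terms with $|E\setminus F|=n-1$ vanish: if $a>1$ then $\phi(1,a)=0$, and if $a=1$ there are no such flats.

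For each flat $F$ we have $z^{|F|}=\sum_{S\subseteq F}(z-1)^{|S|}$. Grouping the sets $S$ by their closure and applying M\"obius inversion gives
\begin{equation}\label{eq:spanning}
\sum_F\mu(F,E)z^{|F|}=\sum_{\rk S=a}(z-1)^{|S|}=(z-1)^aT_M(1,z).
\end{equation}
Define numbers $g_s$ by $\sum_{s\geq1}g_sy^s=(1-y)^a\sum_{m\geq1}\phi(m,a)y^m$. Substituting $z=1/y$ in \eqref{eq:spanning} turns \eqref{eq:Mobius} into
\begin{equation}\label{eq:coefficient}
b(M,n)=[y^n]\ y^{r-a}T_M(1,1/y)\sum_{s\geq1}g_sy^s,\qquad 1\leq n\leq r .
\end{equation}
For uniform matroids,
\begin{equation}\label{eq:uniform}
y^{r-a}T_{U_{a,r}}(1,1/y)=\sum_{k=0}^{r-a}\binom{k+a-1}{a-1}y^k .
\end{equation}
Taking $M=U_{a,a}$ shows that $g_s=\varepsilon(a,s)$ for $s\leq a$.

Now take $M=U_{a,r}$ and $n=r$. Then $Q$ is diagonal in suitable bases, and
\[
b(U_{a,r},r)=|\mu(\emptyset,E)|=\binom{r-1}{a-1}.
\]
In particular $g_a=1$. Comparing with \eqref{eq:coefficient} and \eqref{eq:uniform}, we find
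\[
\sum_{s=a+1}^r\binom{r-s+a-1}{a-1}g_s=0\qquad\text{for all }r>a.
\]
By induction $g_s=0$ for all $s>a$. Thus $g_s=\varepsilon(a,s)$ for every $s\geq1$, which is the second formula of the theorem. The product in \eqref{eq:coefficient} is now a polynomial of degree at most $r$ without constant term, and the first formula follows.
\end{proof}

When $Q$ is injective, the numbers $\int H^{a-e}\Lambda_{n-1}^{e-1}$ are, up to binomial factors, the coefficients of its chromatic polynomial in the sense of \cite{CM}. By Propositions \ref{prop:class} and \ref{prop:facts}(4) they equal $b(M_e,n)$. For $n=r$ they give the reduced characteristic polynomial of $M$ \cite{HK}. Letting $n$ vary, we recover exactly the Tutte polynomial.

\begin{cor}
Let $M,M'$ be loopless matroids of rank $a$ on $r$ elements, both realizable over $\CC$. Then $T_M=T_{M'}$ if and only if $b(M_e,n)=b(M'_e,n)$ for all $1\leq e\leq a$ and $1\leq n\leq r$.
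\end{cor}
\begin{proof}
Since $\varepsilon(e,e)=1$, Theorem \ref{thm:Tutte} shows that the numbers $b(M_e,n)$ for $1\leq n\leq r$ are equivalent to $T_{M_e}(1,z)$. By \eqref{eq:spanning}, this polynomial records the number of subsets of each size that have rank at least $e$ in $M$. As $e$ varies, these counts are equivalent to the number of subsets of each size and rank, and hence to $T_M$.
\end{proof}

\subsection{Characteristic numbers and border rank}

\begin{proof}[Proof of Theorem \ref{thm:transition}]
(1) We have $b_{a,n,r}=b(U_{a,r},n)$, so the formula follows from Theorem \ref{thm:Tutte} and \eqref{eq:uniform}.

(2) By (1),
\[
b_{a,n,r+1}-b_{a,n,r}=\binom{r}{a-1}\varepsilon(a,s),\qquad s:=n+a-r-1.
\]
If $n\leq r<r_0$, then $\sigma(a)\leq s<a$. Rank one matrices span $W_s$ and $a\leq\dim W_s$, so $a$ general rank one matrices are linearly independent. Their span contains an invertible matrix, and inversion is birational onto its image. Thus $\varepsilon(a,s)$ is the degree of a projective variety of dimension $a-1$, and it is positive.

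(3) Consider a summand in Corollary \ref{cor:rank}. Put $s=n-i$ and $e=c_{i+1}+\dots+c_{n-1}$. From $t_i\geq0$ and $r\geq r_0$ we get
\[
a-1\geq e\geq r-n+s\geq a-\sigma(a)+s .
\]
In particular $s\leq\sigma(a)-1$. By definition of $\sigma(a)$ we have $a-1\geq\dim W_{\sigma(a)-1}$. Since $\dim W_m-m$ is nondecreasing in $m$,
\[
e\geq\dim W_{\sigma(a)-1}-(\sigma(a)-1)+s\geq\dim W_s .
\]
So no linear map $\CC^{e+1}\to W_s$ is injective, and the factor $N_s(c_{i+1},\dots,c_{n-1})$ vanishes.

(4) As noted in \cite[Section 4]{CM}, characteristic numbers cannot increase under specialization. We recall the reason. For a regular tensor $Q$, general combinations of minors have $N_Q(\bfc)$ reduced common zeros with $\det Q\neq0$. By the implicit function theorem these zeros persist for all $Q'$ near $Q$. The divisors $\Lambda_k$ of $Q'$ are base-point-free, so the number of isolated zeros is at most $N_{Q'}(\bfc)$ \cite[Theorem 12.2]{Fulton}. Thus $N_Q(\bfc)\leq N_{Q'}(\bfc)$.

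If $Q$ has border rank at most $r$, then every neighborhood of $Q$ contains a general tensor $Q'$ of rank at most $r$. This gives the bound, and $Q'$ attains it.
\end{proof}

\end{document}
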